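\documentclass[prd,aps,tightenlines,nofootinbib,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Mad}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omm}{\Omega_{\mathrm{m}}}

\begin{document}

\title{Evolving wormhole lattice cosmology: exact Friedmann dynamics
from a network of traversable throats}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A network of traversable wormholes has been proposed to add a term
$\alpha(1+z)^\beta$ to the Friedmann equation, on the basis of a volume
average over one throat. We derive such a term from a solution for the
whole network. We prove that Einstein gravity with a perfect fluid, a
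cosmological constant and one free, periodic ghost scalar has smooth
expanding solutions with infinitely many traversable wormholes, whose
mouths form a cubic lattice. There are no shells or struts, and no
stress tensor is fitted to the geometry. The Friedmann equation holds
pointwise, with $\beta=2$ and
$\alpha=4\pi\Mad\Nm r_0^2/(3H_0^2d)$ to leading order in $r_0/d$. Here
$r_0$ is the throat radius, $\Nm$ the density of mouths, $d$ their
spacing and $\Mad$ the Madelung constant. The term is positive although
the supporting energy is negative, because the averaged exotic energy
cancels against the curvature of the throats. Every $\alpha>0$ is
realised on all sufficiently fine lattices. We do not establish
stability, and we fit no data.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The discovery of cosmic acceleration~\cite{Riess1998,Perlmutter1999} and
the precision of recent baryon acoustic oscillation
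surveys~\cite{DESI2025} have made small departures from the flat
$\Lambda$CDM expansion law testable. Such a departure is most
informative when its size and redshift dependence can be calculated
from an underlying model.

One candidate is a population of traversable
wormholes~\cite{Ellis1973,Bronnikov1973,Morris1988}. Sanyal, Bamba and
Rudra~\cite{Sanyal2026} recently proposed that such a population gives
\begin{equation}
 H^2=H_0^2\left[\Omm(1+z)^3+\Omega_\Lambda+\alpha(1+z)^\beta\right].
 \label{eq:proposal}
\end{equation}
They averaged the energy density of one evolving throat and fitted
$\alpha$ and $\beta$ to data. This leaves open whether a network solves
the Einstein equations at all, and how $\alpha$ depends on the size and
abundance of its throats. There is also a sign problem: the averaged
density is negative, whereas the fitted $\alpha$ is positive.

Single throats in expanding backgrounds are well
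understood~\cite{Roman1993,Kim1996}. Maeda, Harada and
Carr~\cite{Maeda2009} supported an expanding Ellis wormhole with a ghost
scalar and a perfect fluid. Cataldo and del Campo~\cite{Cataldo2012}
found, in spherical two-fluid models, that the scale factor obeys the
standard Friedmann equation. Alencar \textit{et al.}~\cite{Alencar2026}
gave the separation of the field equations for a general spatial metric,
which we use below.

Less is known about many throats. Static axisymmetric superpositions
were studied in Refs.~\cite{Clement2016,Egorov2016,Gibbons2017}, and
Cl\'ement~\cite{Clement2016} showed that their maximal extensions are
always conical in some sheets. Recent constructions include multi-sheet
wormholes~\cite{Makita2026} and a three-neck geometry with a prescribed
metric~\cite{Herr2026}. The closest cosmological construction is that of
Kirillov and Savelova~\cite{Kirillov2016}, who obtained a gas of
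toroidal wormholes from quotients of hyperbolic space. There the local
geometry is that of the open Friedmann model. Black-hole lattices have
been studied mainly through initial data, approximations and numerical
evolution~\cite{Bentivegna2018}. We know of no earlier smooth solution
with a field-theory source and a three-dimensional lattice of spherical
traversable throats.

The paper is arranged as follows. Section~\ref{sec:metric} introduces
the geometry and states the existence theorem.
Section~\ref{sec:conditions} treats traversability.
Section~\ref{sec:field} derives the Friedmann equation and compares it
with volume averaging. Section~\ref{sec:observables} gives the
observables, Sec.~\ref{sec:results} discusses the result and its limits,
and Sec.~\ref{sec:conclusions} concludes. The appendices contain the
proof.

Our aim is to obtain Eq.~\eqref{eq:proposal} with no averaging
hypothesis. We (i) prove that wormhole lattices exist as solutions of
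the full nonlinear equations, (ii) calculate $\alpha$ and $\beta$ for
them, and (iii) show that the mean exotic density gives neither the sign
nor the order of magnitude of $\alpha$.

\section{Evolving Wormhole Metric}
\label{sec:metric}

\subsection{General metric ansatz}

We set $G=c=1$, use signature $(-,+,+,+)$, and take
\begin{equation}
 ds^2=-dt^2+a^2(t)\,h_{ij}(y)\,dy^idy^j ,\qquad a(t_0)=1 .
 \label{eq:metric}
\end{equation}
The metric $h$ contains all the wormholes. It is an unknown of the
problem and need not have any continuous symmetry.

\subsection{Simplifying assumptions}

\subsubsection{Comoving throats}
\label{sec:comoving}

Equation~\eqref{eq:metric} makes the throats comoving. The ansatz of
Ref.~\cite{Sanyal2026} appears to allow other growth rates. It is
\begin{equation}
 ds^2=-dt^2+a^2\left[\frac{dr^2}{1-B/r}+r^2d\Omega^2\right],
 \label{eq:SBR}
\end{equation}
with $B=b(r)a^\gamma$ and $b=r_0(r_0/r)^n$. However, its slices have
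principal expansion rates $(H+\Sigma,H,H)$, where
$\Sigma=\dot B/[2(r-B)]$. Inserting these in
${}^{(4)}\!R={}^{(3)}\!R+2\dot K+K^2+K_{ij}K^{ij}$ and using
$\dot B=\gamma HB$, we find near $B=r$
\begin{equation}
 {}^{(4)}\!R=\frac{3\gamma^2H^2}{2(1-B/r)^2}
 +O\!\left(\frac1{1-B/r}\right).
\end{equation}
The throat is thus a curvature singularity whenever $\gamma H\neq0$.
This is the mechanism noted by Kuhfittig~\cite{Kuhfittig2009}. The
regular members of the family~\eqref{eq:SBR} are all of the
form~\eqref{eq:metric}.

\subsubsection{Matter content}

We fix the action in advance:
\begin{equation}
 S=\frac1{16\pi}\int\!\sqrt{-g}\,
 \bigl[{}^{(4)}\!R-2\Lambda+2(\partial\phi)^2\bigr]d^4x+S_{\rm fluid}.
 \label{eq:action}
\end{equation}
The fluid is homogeneous and comoving. The ghost scalar is an angle,
$\phi\sim\phi+P$, and is independent of $t$. We write $\omega=d\phi$.
As shown in Sec.~\ref{sec:emtensor}, the spatial part of the field
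equations is
\begin{equation}
 \Ric(h)+2\,\omega\otimes\omega=2k\,h,\qquad \dv_h\omega=0,
 \label{eq:spatial}
\end{equation}
with $k$ constant. These are also the equations of Euclidean axion
gravity~\cite{Giddings1988} in three dimensions.

\subsection{Shape function and lattice of mouths}

For $k=0$, Eq.~\eqref{eq:spatial} has the Ellis solution
\begin{equation}
 h_E=dx^2+(x^2+r_0^2)\,d\Omega^2,\quad \phi_E=\arctan\frac{x}{r_0}.
 \label{eq:ellis}
\end{equation}
Its shape function is $b=r_0^2/r$, the case $n=1$ above. Its two mouths
carry opposite scalar charges, so we arrange the mouths like the ions of
a crystal.

Put mouths of one sign on a lattice $\mathcal L\subset\mathbb R^3$ and
those of the other sign on $\tau+\mathcal L$, as in
Table~\ref{tab:lattices}. Both sets are preserved by the rotation group
$\mathsf T$ of the tetrahedron, and the inversion $\sigma(y)=\tau-y$
exchanges them. Let $d$ be the nearest-neighbour distance, $V$ the volume
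of the torus $\mathbb T^3=\mathbb R^3/\mathcal L$, and $\Nm=2/V$ the
density of mouths.

The periodic Coulomb potential $\Gr$ is the zero-mean solution of
$\Delta\Gr=-4\pi(\delta_0-\delta_\tau)$ on $\mathbb T^3$. It is
$\mathsf T$-invariant and odd under $\sigma$. Near the origin,
\begin{equation}
 \Gr(y)=\frac1{|y|}-\frac{\Mad}{d}+f(y),\qquad f=O(|y|^3),
 \label{eq:green}
\end{equation}
with $f$ harmonic. Terms of degree one and two are absent because
$\mathsf T$ has no invariant harmonics of those degrees.
Equation~\eqref{eq:green} defines the Madelung constant $\Mad$, which is
positive for all three lattices~\cite{Borwein2013}.

\begin{table}[b]
\caption{The three lattices. The offset $\tau$ is in units of the side
of the cubic cell, $\Mad$ is the standard value~\cite{Borwein2013}, and
$\kappa=\frac{4\pi}{3}\Mad\Nm d^3$.}
\label{tab:lattices}
\begin{ruledtabular}
\begin{tabular}{lccccc}
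Type & $\mathcal L$ & $\tau$ & $\Nm d^3$ & $\Mad$ & $\kappa$\\ \hline
NaCl & fcc & $(\frac12,0,0)$ & $1$ & $1.7476$ & $7.32$\\
CsCl & sc & $(\frac12,\frac12,\frac12)$ & $3\sqrt3/4$ & $1.7627$ & $9.59$\\
ZnS & fcc & $(\frac14,\frac14,\frac14)$ & $3\sqrt3/8$ & $1.6381$ & $4.46$
\end{tabular}
\end{ruledtabular}
\end{table}

Remove $0$ and $\tau$ from $\mathbb T^3$, and join the two punctures by
a neck with coordinates $|x|\le d/4$ and $\bm n\in S^2$, where
\begin{equation}
 y=x\bm n\quad(x>0),\qquad y=\tau+x\bm n\quad(x<0).
\end{equation}
The resulting closed manifold $M$ is a three-torus with one handle. On
the neck, $\sigma$ acts as $(x,\bm n)\mapsto(-x,\bm n)$. Our central
result, proved in Appendices~\ref{app:k} and~\ref{app:ellis}, is the
following.

\medskip\noindent
\textbf{Theorem.} \textit{Fix a lattice from Table~\ref{tab:lattices}
and $0<\nu<1$. For all sufficiently small $\eps=r_0/d$,
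Eq.~\eqref{eq:spatial} has a smooth solution $(h,\omega,k)$ on $M$, with
$\omega$ closed, that has these properties.}
\begin{enumerate}
\item \textit{Both fields are $\mathsf T$-invariant. Under $\sigma$, $h$
is even and $\omega$ is odd. The flux of $\omega$ through $x=0$ is
$4\pi r_0$.}
\item \textit{For $|x|\le r_0$, $(h,\omega)$ agrees with
$(h_E,d\phi_E)$ up to relative errors $O(\eps^{2-\nu})$. At coordinate
distance $\ell\ge r_0$ from the nearest mouth centre,
$h_{ij}=\delta_{ij}+O(r_0^2/\ell^2)$.}
\item \textit{The form $\omega$ is exact off the sphere $x=0$. The
constant $k$ and the period $P$ of $\omega$ around the handle are
continuous in $\eps$, and}
\begin{align}
 k&=-\frac{4\pi}{3}\,\frac{\Mad\Nm r_0^2}{d}
     \left[1+O(\eps^{1-\nu})\right],\label{eq:k}\\
 P&=\pi-2\Mad\,\eps+O(\eps^{2-\nu}).\label{eq:P}
\end{align}
\end{enumerate}

By continuity, a solution exists for every field period $P$ in some
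interval $(P_*,\pi)$. The solution satisfies the field equations
exactly. Only its description in terms of $\eps$ is asymptotic.

To obtain an infinite network, cut $M$ along $x=0$ and unroll the torus.
This gives $\mathbb R^3$ with a hole at each lattice site. Holes of the
same sign are translates of one another, so any positive hole can be
glued smoothly to any negative hole by the original identification.
Every one-to-one pairing therefore gives a solution, whether it joins
neighbours or distant mouths.

\section{Traversability and Energy Conditions}
\label{sec:conditions}

\subsection{Throat and flare-out conditions}

Without spherical symmetry, a throat is a closed surface of locally
minimal area~\cite{Hochberg1997}. We check three conditions.

\begin{enumerate}
\item \textit{Throat condition.} The sphere $x=0$ is fixed by the
isometry $\sigma$, so it is totally geodesic. Its comoving area is
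$4\pi r_0^2[1+O(\eps^{2-\nu})]$.

\item \textit{Flare-out condition.} Since $k<0$,
Eq.~\eqref{eq:spatial} makes $\Ric(h)$ negative definite. Under a
nonzero displacement $X$ along the unit normal $e$, the second variation
of area is
\begin{equation}
 \oint\left[|DX|^2-\Ric(e,e)X^2\right]dA>0 .
\end{equation}

\item \textit{Passage.} The spacetime is conformal to an ultrastatic one
with complete slices, and so is globally hyperbolic. A path of
$h$-length $\ell$ through a throat can be travelled whenever the
remaining conformal time exceeds $\ell$. Comoving observers measure
$R_{\hat\imath\hat t\hat\jmath\hat t}=-(\ddot a/a)\delta_{ij}$
everywhere, as in a homogeneous universe.
\end{enumerate}

\subsection{Null energy condition analysis}

For the null vector $l=\partial_t+e/a$, with $e$ a unit vector of $h$,
\begin{equation}
 8\pi T_{\mu\nu}l^\mu l^\nu=8\pi(\rho+p)-\frac{2\,\omega(e)^2}{a^2},
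\end{equation}
where $\rho$ and $p$ refer to the fluid. At a throat
$|\omega|\simeq1/r_0$. To leading order, the null energy condition
therefore fails there when $4\pi(\rho+p)a^2r_0^2<1$. This includes
throats much smaller than the Hubble radius.

\section{Einstein Field Equations and Modified Friedmann Equation}
\label{sec:field}

\subsection{Energy-momentum components}
\label{sec:emtensor}

The metric~\eqref{eq:metric} has $G_{ti}=0$ and~\cite{Alencar2026}
\begin{align}
 G_{tt}&=3H^2+\frac{R_h}{2a^2},\label{eq:Gtt}\\
 G_{ij}&=G_{ij}(h)-(2a\ddot a+\dot a^2)\,h_{ij}.
\end{align}
The scalar has no energy flux, and it contributes
\begin{equation}
 8\pi\rho_\phi=-\frac{|\omega|^2}{a^2},\quad
 8\pi T^\phi_{ij}=-2\omega_i\omega_j+|\omega|^2h_{ij},
\end{equation}
with norms taken in $h$. Its wave equation is $\dv_h\omega=0$.

The trace-free $ij$ equations say that $\Ric(h)+2\omega\otimes\omega$
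equals $2kh$ for some function $k(y)$. The contracted Bianchi identity
makes $k$ constant, which gives Eq.~\eqref{eq:spatial}. Conversely,
Eq.~\eqref{eq:spatial} implies
\begin{equation}
 R_h=6k-2|\omega|^2,\qquad G_{ij}(h)=8\pi T^\phi_{ij}-kh_{ij}.
 \label{eq:Rh}
\end{equation}
All dependence on position then cancels, leaving
\begin{align}
 H^2&=\frac{8\pi}{3}\rho+\frac\Lambda3-\frac{k}{a^2},\label{eq:F1}\\
 2\frac{\ddot a}{a}+H^2&=-8\pi p+\Lambda-\frac{k}{a^2}.\label{eq:F2}
\end{align}
The theorem and any solution of these two ordinary differential
equations thus give a solution of all the field equations. For one
asymptotically flat throat, $k=0$. For the lattice, $k$ is fixed by
Eq.~\eqref{eq:k}.

\subsection{Volume averaging: cancellation of the exotic energy}

The average used in Ref.~\cite{Sanyal2026} can be evaluated exactly
here. On $M$ cut along the throat, $\phi$ is single valued and harmonic,
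with boundary values $\mp P/2$ at $x=0^\pm$. Green's identity gives
\begin{equation}
 \int_M|\omega|^2\,dV_h=4\pi r_0P .
\end{equation}
Let $V_h=V[1+O(\eps^2)]$ be the volume of $(M,h)$. Using
Eq.~\eqref{eq:Rh}, we obtain
\begin{align}
 \frac{8\pi}{3}\langle\rho_\phi\rangle
   &=-\frac{4\pi r_0P}{3V_ha^2},\label{eq:avrho}\\
 -\frac{\langle R_h\rangle}{6a^2}
   &=+\frac{4\pi r_0P}{3V_ha^2}-\frac{k}{a^2}.
\end{align}
The averaged constraint~\cite{Buchert2000} contains the sum of these two
terms, and only $-k/a^2$ survives. The ratio of the true correction to
the density term alone is
\begin{equation}
 \frac{-k/a^2}{(8\pi/3)\langle\rho_\phi\rangle}
 =-\frac{2\Mad}{\pi}\,\frac{r_0}{d}\left[1+O(\eps^{1-\nu})\right].
 \label{eq:ratio}
\end{equation}
Inserting $\langle\rho_\phi\rangle$ in a flat Friedmann equation
therefore gives the wrong sign. It also overestimates the effect by a
factor of order $d/r_0$.

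\subsection{Modified Friedmann equation}

For dust, Eqs.~\eqref{eq:k} and~\eqref{eq:F1} give
\begin{equation}
 H^2=H_0^2\left[\Omm(1+z)^3+\Omega_\Lambda+\alpha(1+z)^2\right],
 \label{eq:friedmann}
\end{equation}
where $\Omega_\Lambda=1-\Omm-\alpha$ and
\begin{equation}
 \alpha=-\frac{k}{H_0^2}
 =\kappa\,\frac{r_0^2}{H_0^2d^4}\left[1+O(\eps^{1-\nu})\right]>0 .
 \label{eq:alpha}
\end{equation}
The number $\kappa$ is listed in Table~\ref{tab:lattices}. Every
comoving observer, including one inside a throat, measures this
expansion rate.

\subsection{Conservation equation and wormhole equation of state}

In Eqs.~\eqref{eq:F1} and~\eqref{eq:F2} the network acts as a separately
conserved fluid with
\begin{equation}
 \rho_{\rm WH}=-\frac{3k}{8\pi a^2}
 \simeq\frac{\Nm}{a^3}\,\frac{\Mad(ar_0)^2}{2ad},\qquad
 w_{\rm WH}=-\frac13 .
\end{equation}
This is the Madelung energy density of a crystal with charges $\pm ar_0$
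and spacing $ad$, with the sign reversed because the field is a ghost.

The coefficient can be checked by a separate argument, which assumes
differentiability in $\eps$ and is not used in the proof. Solutions of
Eq.~\eqref{eq:spatial} are stationary points of
$I=V_h^{-1/3}\int(R_h+2|\omega|^2)\,dV_h$ at fixed $P$, and on them
$I=6kV_h^{2/3}$. Along the family, therefore,
$dI=16\pi r_0V_h^{-1/3}dP$. Integrating from $r_0=0$ with
Eq.~\eqref{eq:P} gives $6kV\simeq-16\pi\Mad r_0^2/d$, in agreement with
Eq.~\eqref{eq:k}.

\subsection{Wormhole throat evolution}

The physical throat radius scales as $(1+z)^{-1}$. Its ratio to the
lattice spacing is set by the period of the field, through
Eq.~\eqref{eq:P}. To leading order,
\begin{equation}
 r_{\rm th}(z)=\frac{\pi-P}{2\Mad}\,\frac{d}{1+z},\qquad
 \alpha=\frac{\pi\Nm d\,(\pi-P)^2}{3\Mad H_0^2}.
\end{equation}
Once the action and the lattice are given, this branch of solutions has
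no adjustable shape or growth parameter.

\section{Cosmological Observables}
\label{sec:observables}

\subsection{Redshift and Hubble parameter}

The vector $a\,\partial_t$ is a conformal Killing vector. Hence
$1+z=1/a$ for light from a comoving source, even if the light has passed
through throats. Cosmic chronometers measure
Eq.~\eqref{eq:friedmann} directly.

\subsection{Deceleration parameter}

The wormhole term drops out of $\ddot a/a$, so that
\begin{equation}
 q(z)=\frac{\tfrac12\Omm(1+z)^3-\Omega_\Lambda}
 {\Omm(1+z)^3+\Omega_\Lambda+\alpha(1+z)^2}.
\end{equation}
Acceleration begins at $1+z_t=(2\Omega_\Lambda/\Omm)^{1/3}$. The network
cannot replace the cosmological constant.

\subsection{Effective dark-energy equation of state}

If the last two terms of Eq.~\eqref{eq:friedmann} are assigned to dark
energy, then
\begin{equation}
 w_{\rm eff}(z)=-1+\frac23\,
 \frac{\alpha(1+z)^2}{\Omega_\Lambda+\alpha(1+z)^2}.
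\end{equation}
For $\Omega_\Lambda>0$ this lies strictly between $-1$ and $-1/3$. The
ghost field that supports the throats produces no phantom behaviour in
the expansion.

\section{Results and Discussion}
\label{sec:results}

\subsection{Constraints on model parameters}

The product $kd^2$ is a continuous function of $\eps$ that tends to zero
from below. Given any $\alpha>0$, every sufficiently small $d$ therefore
admits a solution with exactly that $\alpha$. With $c$ restored, its
throat radius is
\begin{equation}
 r_0\simeq\sqrt{\frac{\alpha}{\kappa}}\;\frac{H_0d^2}{c}.
 \label{eq:r0}
\end{equation}
A bound on $\alpha$ thus becomes a bound on throat size at given
spacing. To illustrate the scales, take $\alpha=0.018$ and
$H_0=68.5\,\mathrm{km\,s^{-1}\,Mpc^{-1}}$. For the NaCl lattice,
Eq.~\eqref{eq:r0} gives $r_0\simeq11$~pc at $d=1$~Mpc, and
$r_0\simeq0.11$~Mpc at $d=100$~Mpc.

\subsection{Physical interpretation}

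Let $d\to0$ at fixed $\alpha$. Then $r_0/d\to0$, and by the theorem the
metric components approach the Euclidean ones outside a vanishing
fraction of the volume. The scale factor nevertheless remains that of an
open Friedmann universe. The backreaction of the wormholes thus stays
finite in the continuum limit.

The exponent differs from that of Ref.~\cite{Sanyal2026}, whose formula
reduces to $\beta=3\gamma/2$. That formula gives $\beta=0$ for the only
regular case, $\gamma=0$, whereas the field equations give $\beta=2$.
The value $\beta=1.59^{+0.13}_{-0.11}$ fitted there would, at face
value, disfavour our model at about $3\sigma$. It cannot be read as a
throat growth rate in Eq.~\eqref{eq:SBR}, because that metric is then
singular.

\subsection{Limitations}

First, the isolated Ellis wormhole is unstable on the light-crossing
time of its throat~\cite{Shinkai2002,Gonzalez2009}, and we expect the
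lattice to inherit this instability. Our solutions show how a network
gravitates, but not that one can form or survive.

Second, the mouths are ordered and comoving, although their pairing is
arbitrary. Disordered or non-comoving networks are not covered, and the
latter could have other exponents. The proof also gives no numerical
value for the largest admissible $r_0/d$.

Third, luminosity and angular-diameter distances involve lensing by the
mouths, which we have not calculated. Published limits on spatial
curvature therefore cannot simply be transferred to $\alpha$.

\section{Conclusions}
\label{sec:conclusions}

We have derived a wormhole correction to the Friedmann equation from a
solution for an entire network. The results are as follows.

\begin{enumerate}
\item \textit{Existence.} The action~\eqref{eq:action} admits smooth
expanding universes with a cubic lattice of traversable wormholes and
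arbitrary pairing of opposite mouths.

\item \textit{Friedmann equation.} Equation~\eqref{eq:proposal} holds
exactly, with $\beta=2$ and $w_{\rm WH}=-1/3$.

\item \textit{Amplitude.} The coefficient $\alpha$ is positive and is
given by the Madelung energy of the mouths, Eq.~\eqref{eq:alpha}.

\item \textit{Averaging.} The mean exotic density cancels against the
mean spatial curvature. The remainder has the opposite sign and is
smaller by a factor of order $r_0/d$.
\end{enumerate}

The next steps are to treat general force-balanced arrangements of
mouths, to derive the distance--redshift relation, and to look for
sources that stabilise the throats.

\appendix

\section{Full derivation of the lattice solution}
\label{app:k}

We use the gluing method of geometric analysis, in which an approximate
solution is corrected in weighted spaces. It has been applied to
wormhole initial data~\cite{Isenberg2002}, and periodic minimal surfaces
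with small necks~\cite{Traizet2008} are a close analogue. We fix the
gauge by the method of DeTurck~\cite{DeTurck1981}, in the Bianchi form
used by Biquard~\cite{Biquard2006}. We use interior Schauder estimates
and elliptic regularity~\cite{Douglis1955} without further comment.

Set $d=1$, so that $r_0=\eps$. Constants $C$ are independent of $\eps$.
Let $r=(x^2+\eps^2)^{1/2}$ on the neck, continued as a constant outside
it.

\begin{enumerate}

\item \textit{Approximate solution.}
Let $\zeta(x)$ be a smooth even cutoff, equal to $1$ for $|x|\le1/8$ and
supported in $|x|<1/4$. Define
\begin{align}
 h_0&=\delta+\eps^2s,\qquad s=\zeta\,d\Omega^2,\\
 \phi_0&=-\eps\Gr+\zeta\left[\frac\eps x-\arctan\frac\eps x\right].
\end{align}
For $|x|\le1/8$ we have $h_0=h_E$, and Eq.~\eqref{eq:green} gives
\begin{equation}
 \phi_0=\phi_E-\eps\tilde f-\sgn(x)\left(\frac\pi2-\Mad\eps\right),
\end{equation}
where $\tilde f=\sgn(x)f(|x|\bm n)=O(|x|^3)$. The cubic term of
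$\tilde f$ is smooth, so $\tilde f$ is of class $C^{3,1}$ across $x=0$.
Hence $\omega_0=d\phi_0$ extends to a closed form on $M$. It has flux
$4\pi\eps$ and period $\pi-2\Mad\eps$, and $|\omega_0|\le C\eps/r^2$.

For $|x|\le1/8$, the errors in Eq.~\eqref{eq:spatial} with $k=0$ are
\begin{align}
 E_1&=2(\omega_0\otimes\omega_0-d\phi_E\otimes d\phi_E),
 \label{eq:E1}\\
 E_2&=-\eps^3r^{-2}\,\partial_x^2\tilde f .
\end{align}
The second line uses the flat Laplace equation for $f$. Since
$|d\phi_E|=\eps/r^2$ and $|d\tilde f|\le Cr^2$, both errors are
$O(\eps^2)$. The same bound holds on the rest of $M$, where
$h_0-\delta=O(\eps^2)$ and $\omega_0=-\eps\,d\Gr+O(\eps^3)$. It also
holds for $r\nabla E_1$ and $r\nabla E_2$.

\item \textit{Gauge-fixed equations.}
Let $\chi$ be a fixed smooth odd function of $x/\eps$, equal to
$\pm\frac12$ for $\pm x\ge\eps$. We seek
\begin{equation}
 h=h_0+v,\qquad \omega=\omega_0+du+\lambda\,d\chi .
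\end{equation}
The tensor $v$ and the function $u$ are $\mathsf T$-invariant, and are
respectively even and odd under $\sigma$. The number $\lambda$ shifts
the period.

Define $\Bi_h(v)_j=\nabla^iv_{ij}-\frac12\nabla_j\tr v$ and
$W=\Bi_{h_0}(v)$. For $U=(v,u,\lambda,k)$ we solve $F(U)=0$, where
\begin{align}
 F_1&=\Ric(h)+2\omega\otimes\omega-2kh-\nabla^h_{(i}W^{}_{j)},\notag\\
 F_2&=\dv_h\omega,\notag\\
 F_3&=\frac1{4\pi\eps}\oint_{x=0}*_h\omega-1,\notag\\
 F_4&=\int_M\tr_{h_0}v\;dV_{h_0}.
\end{align}
Thus $F(0)=(E_1,E_2,0,0)$. With $\dot\omega=du+\lambda\,d\chi$, the
linearisation $L$ at $U=0$ has
\begin{align}
 L_1&=-\tfrac12\Delta_Lv+4\,\omega_{0(i}\dot\omega_{j)}-2kh_0,
 \label{eq:L1}\\
 L_2&=\dv\dot\omega-v^{ij}\nabla_i\omega_{0j}-W\cdot\omega_0 .
 \label{eq:L2}
\end{align}
Here $\Delta_L$ is the Lichnerowicz operator, equal to $\nabla^2$ plus
curvature terms.

\item \textit{Norms.}
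Balls of radius a small fixed multiple of $r$ have uniformly bounded
geometry after rescaling by $1/r$. Let $\|X\|_{j,\mu}$ be the supremum,
over these balls, of $r^\mu$ times the scale-invariant $C^{j,1/2}$ norm
of $X$. In particular
$|\nabla^iX|_{h_0}\le C\|X\|_{j,\mu}r^{-\mu-i}$ for $i\le j$. We set
\begin{align}
 \|U\|&=\|v\|_{2,\nu}+\|u\|_{2,\nu}+\eps^\nu|\lambda|+|k|,\notag\\
 \|F\|&=\|(F_1,F_2)\|_{0,\nu+2}+\eps^\nu|F_3|+|F_4|.\notag
\end{align}
Step 1 gives $\|F(0)\|\le C\eps^2$.

\item \textit{Uniform invertibility.}
We claim that $\|U\|\le C\|LU\|$ for small $\eps$. If not, there is a
sequence with $\eps\to0$, $\|U\|=1$ and $\|LU\|\to0$. The Schauder
estimates on the rescaled balls give
\begin{equation}
 \|U\|\le C\bigl(\|LU\|+\sup m+\eps^\nu|\lambda|+|k|\bigr),
 \label{eq:schauder}
\end{equation}
where $m=r^\nu(|v|+|u|)$. We take convergent subsequences in three
regions.

(a) Away from the mouths, the limit solves $\Delta v=-4k\delta$ and
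$\Delta u=0$ on the punctured flat torus. The singularities are
$O(r^{-\nu})$ with $\nu<1$, so they are removable. Integration gives
$k=0$, and then $v$ and $u$ are constant. Oddness gives $u=0$.
Invariance under $\mathsf T$ makes $v$ a multiple of $\delta$, and the
limit of $F_4$ sets it to zero. Thus $k\to0$, and $m\to0$ wherever $r$
stays bounded below.

(b) Near the throat, rescale lengths by $1/\eps$ and multiply
$(v,u,\lambda)$ by $\eps^\nu$. The limit solves $L_1=L_2=0$ on the Ellis
background with $k=0$. It has zero linearised flux, and $v$ and $u$
decay as $r^{-\nu}$. By Appendix~\ref{app:ellis} it vanishes. Thus
$\eps^\nu\lambda\to0$, and $m\to0$ wherever $r/\eps$ stays bounded.

(c) Suppose that $m$ stays bounded below at points with $r=r_*$, where
$r_*\to0$ and $r_*/\eps\to\infty$. Rescale lengths by $1/r_*$ and
multiply the fields by $r_*^\nu$. The limit is nonzero. Its Cartesian
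components are harmonic on $\mathbb R^3\setminus\{0\}$ and bounded by
$C|y|^{-\nu}$. They extend across the origin and decay at infinity, so
they vanish, which is impossible.

The right side of Eq.~\eqref{eq:schauder} therefore tends to zero. This
contradiction proves the claim.

For fixed $\eps$, $L$ differs by a compact operator from the isomorphism
\begin{equation}
 U\mapsto\bigl(-\tfrac12(\nabla^2-1)v,\,(\nabla^2-1)u,\,\lambda,\,k\bigr)
 \notag
\end{equation}
on fields with the stated symmetries. It thus has index zero. Hence $L$
is invertible, with $\|L^{-1}\|\le C$.

\item \textit{Nonlinear solution.}
Write $F(U)=F(0)+LU+Q(U)$. On each rescaled ball the fields are
perturbed by at most $Cr^{-\nu}\|U\|$, and the equations depend smoothly
on the fields and their derivatives. So when $\eps^{-\nu}\|U\|$ and
$\eps^{-\nu}\|U'\|$ are small, we have
$|Q_1|+|Q_2|\le Cr^{-2-2\nu}\|U\|^2$ and
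\begin{multline}
 \|Q(U)-Q(U')\|\\
 \le C\eps^{-\nu}\bigl(\|U\|+\|U'\|\bigr)\|U-U'\| .
\end{multline}
For a large fixed $C_1$, the map $U\mapsto-L^{-1}[F(0)+Q(U)]$ preserves
the ball $\|U\|\le C_1\eps^2$ and has Lipschitz constant
$O(\eps^{2-\nu})$ there. Its unique fixed point satisfies
\begin{equation}
 F(U)=0,\qquad\|U\|\le C_1\eps^2 .
 \label{eq:bound}
\end{equation}
The data depend continuously on $\eps$, and so does the fixed point.
Locally $\omega=d\phi$, and $F_1=F_2=0$ is an elliptic system for
$(h,\phi)$ with smooth coefficients. Hence $h$ and $\omega$ are smooth.

\item \textit{Value of $k$.}
Let $\mathcal D$ be the torus with the two balls $|x|<\eps$ removed. On
$\mathcal D$ we have $d\chi=0$ and $h_0-\delta=O(\eps^2/r^2)$. By
Eq.~\eqref{eq:bound}, the flat trace of $F_1=0$ reads
\begin{equation}
 6k=\tr E_1-\tfrac12\Delta\tr v+O(\eps^3r^{-3-\nu}).
 \label{eq:trace}
\end{equation}
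The remainder collects terms $O(\eps^4r^{-4-\nu})$ from $h_0-\delta$,
$O(\eps^3r^{-3-\nu})$ from $\omega_0\otimes du$, and
$O(\eps^4r^{-2-2\nu})$ from $Q_1$. Its integral over $\mathcal D$ is
$O(\eps^{3-\nu})$. So is the integral of $\Delta\tr v$, since
$|\nabla v|\le C\eps^{1-\nu}$ on a boundary of area $8\pi\eps^2$.

Next, $\tr E_1=\eps^2e_2+O(\eps^4/r^2)$ on $\mathcal D$, where
\begin{equation}
 e_2=\partial_i(\partial_js_{ij}-\partial_is_{jj})+2|\nabla\Gr|^2 .
\end{equation}
Away from the mouths this is a Taylor expansion in $\eps$. Near them it
follows from Eq.~\eqref{eq:E1}. Indeed, for $0<x\le1/8$ we have
$s_{ij}=(\delta_{ij}-n_in_j)/x^2$, so
\begin{equation}
 \partial_js_{ij}-\partial_is_{jj}=2n_i/x^3 .
\end{equation}
This gives $e_2=-4x^{-2}\partial_xf+2|\nabla f|^2$, which is bounded,
while $\eps^{-2}\tr E_1$ is the same expression with $x^{-2}$ replaced
by $r^{-2}$.

Now integrate $e_2$ outside two spheres of small radius $\varrho$. The
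divergence term contributes $-8\pi/\varrho$ at each sphere. By Green's
identity and Eq.~\eqref{eq:green}, the term $2|\nabla\Gr|^2$ contributes
$8\pi(1/\varrho-\Mad)+o(1)$ at each. The divergences cancel, and
\begin{equation}
 \int_{\mathbb T^3}e_2\,d^3y=-16\pi\Mad .
\end{equation}
Integrating Eq.~\eqref{eq:trace} over $\mathcal D$ now gives
\begin{equation}
 6kV=-16\pi\Mad\eps^2+O(\eps^{3-\nu}).
 \label{eq:kV}
\end{equation}
In particular, $k\le-\eps^2/C$ for small $\eps$.

\item \textit{Removal of the gauge term.}
For any metric and any closed $\omega$, the contracted Bianchi identity
gives
\begin{equation}
 \Bi_h(\Ric+2\omega\otimes\omega-2kh)=2(\dv_h\omega)\,\omega .
 \label{eq:bianchi}
\end{equation}
Applying $\Bi_h$ to $F_1=0$ and using $F_2=0$, we find
\begin{equation}
 \nabla^2W+\Ric(W)=0 .
 \label{eq:W}
\end{equation}
Multiply by $W$, integrate, and substitute for $\Ric$ from $F_1=0$.
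Dropping the nonpositive term $-2\omega(W)^2$ gives
\begin{equation}
 \int\bigl(|\nabla W|^2+2|k||W|^2\bigr)\le\int|\nabla W||W|^2 .
 \notag
\end{equation}
Since $2|\nabla W||W|^2\le|\nabla W|^2+|W|^4$, it follows that
\begin{equation}
 \int\bigl(|\nabla W|^2+4|k||W|^2\bigr)\le\int|W|^4 .
 \label{eq:W4}
\end{equation}
By Eq.~\eqref{eq:bound}, $|W|^2\le C\eps^{4-2\nu}/r^2$. Apply Hardy's
inequality $\int X^2dx\le4\int x^2(\partial_xX)^2dx$ to $X=\zeta|W|$ at
fixed $\bm n$. The volume element on the neck is comparable to
$r^2dx\,d\Omega$, so
\begin{equation}
 \int\frac{|W|^2}{r^2}\le C\int\bigl(|\nabla W|^2+|W|^2\bigr).
\end{equation}
The right side of Eq.~\eqref{eq:W4} is therefore at most
$C\eps^{4-2\nu}\int(|\nabla W|^2+|W|^2)$. Because $\nu<1$, we have
$\eps^{4-2\nu}/|k|\to0$. Hence $W=0$ for small $\eps$, and
$(h,\omega,k)$ solves Eq.~\eqref{eq:spatial}.

\item \textit{Conclusion of the proof.}
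Property 1 of the theorem holds by construction. Property 2 follows from
Eq.~\eqref{eq:bound} and the form of $(h_0,\omega_0)$.
Equation~\eqref{eq:kV} with $\Nm=2/V$ is Eq.~\eqref{eq:k}. Off the
throat, $\omega$ is the differential of
$\phi_0+u+\lambda(\chi-\frac12\sgn x)$, whose last term is extended by
zero outside the neck. This function tends to $\mp P/2$ as $x\to0^\pm$,
where $P=\pi-2\Mad\eps+\lambda$. The bound
$|\lambda|\le C_1\eps^{2-\nu}$ gives Eq.~\eqref{eq:P}.
\end{enumerate}

\section{Static perturbations of the Ellis throat}
\label{app:ellis}

Here we prove the fact used in step 4(b). The background is
Eq.~\eqref{eq:ellis} with $r_0=1$ and $r^2=1+x^2$. Let $(v,u,\lambda)$
have the symmetries of step 2 and finite norms $\|v\|_{2,\nu}$ and
$\|u\|_{2,\nu}$. Suppose that $L_1=L_2=0$ with $k=0$, and that the
linearised flux vanishes. We show that $v$, $u$ and $\lambda$ are zero.
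This is a linear counterpart of Yazadjiev's uniqueness
theorem~\cite{Yazadjiev2017}. It concerns time-independent perturbations
only, so it is compatible with the dynamical instability.

Write $\psi=u+\lambda\chi$ for the perturbation of $\phi$. By elliptic
regularity, each further derivative of $v$ or $u$ gains a factor $1/r$.

\begin{enumerate}

\item \textit{Gauge condition.}
The linearisation of Eq.~\eqref{eq:bianchi} shows that $W=\Bi(v)$ obeys
Eq.~\eqref{eq:W}. The background has $\Ric\le0$, so
\begin{equation}
 \tfrac12\nabla^2|W|^2=|\nabla W|^2-\Ric(W,W)\ge0 .
 \label{eq:subharm}
\end{equation}
Since $W$ decays at both ends, the maximum principle gives $W=0$. Thus
$(v,\psi)$ solves the linearisation of Eq.~\eqref{eq:spatial} itself.

We expand in spherical harmonics, following Regge and
Wheeler~\cite{Regge1957}. Each multipole satisfies the same equations,
gauge condition and decay. Dipoles are absent because $\mathsf T$ fixes
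no vector. Below, $D_A$ is the derivative of the unit sphere metric
$\Omega_{AB}$.

\item \textit{Polar modes, $l\ge2$.}
The scalar perturbation is $\psi(x)Y$, and
\begin{align}
 v_{xx}&=AY,\qquad v_{xA}=JD_AY,\notag\\
 v_{AB}&=r^2(KY\Omega_{AB}+ZD_AD_BY).
\end{align}
Subtract the Lie derivative of the background along
\begin{equation}
 \xi=(J-\tfrac12r^2Z')Y\partial_x+\tfrac12ZD^AY\partial_A .
\end{equation}
This sets $J=Z=0$. Since $|\xi|=O(r^{1-\nu})$, the new $A$, $K$ and
$\psi$ still decay. The trace-free angular part of $\delta\Ric$ is now
that of $-\frac12AD_AD_BY$. It has no source, so $A=0$. Then
$\delta\Ric_{xA}=-\frac12K'D_AY$, and the $xA$ and scalar equations are
\begin{gather}
 K'=4\psi/r^2,\\
 (r^2\psi')'+K'-l(l+1)\psi=0 .
\end{gather}
Eliminating $K$, we obtain
\begin{equation}
 (r^2\psi')'=\left[l(l+1)-\frac4{r^2}\right]\psi .
\end{equation}
The bracket is at least $2$, so $\psi$ has no positive maximum or
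negative minimum. Decay forces $\psi=0$, and then $K=0$.

\item \textit{Axial modes, $l\ge2$.}
Let $S_A$ be the divergence-free vector harmonic. Then $v_{xA}=JS_A$ and
$v_{AB}=r^2ZD_{(A}S_{B)}$. The vector $\xi=\frac12ZS^A\partial_A$, again
$O(r^{1-\nu})$, removes $Z$. The $xA$ equation becomes
$(l-1)(l+2)J/(2r^2)=0$, so $J=0$.

\item \textit{Monopole.}
The odd vector field $\xi^x=\frac12\int_0^xv_{xx}\,dx'=O(r^{1-\nu})$
removes $v_{xx}$ and leaves the flux unchanged. For a metric
$dx^2+R(x)^2d\Omega^2$, the field equations are
\begin{equation}
 R^2\phi'=q,\quad R'^2=1-\frac{q^2}{R^2},\quad R''=\frac{q^2}{R^3},
\end{equation}
with $q$ constant. The flux condition says $\delta q=0$. The second
equation, linearised at $x=0$, gives $\delta R(0)=0$, and evenness gives
$\delta R'(0)=0$. The third then gives $\delta R\equiv0$. By the first,
the transformed scalar perturbation $\psi-\xi^x/r^2$ is constant. It is
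odd, so it vanishes. Its limit as $x\to+\infty$ is $\lambda/2$, and
therefore $\lambda=0$.

\item \textit{Residual gauge freedom.}
Each multipole of $(v,\psi)$ is now known to be the Lie derivative of
the background along some $\xi=O(r^{1-\nu})$ with the same $l\neq1$. The
condition $\Bi(v)=0$ becomes $\nabla^2\xi+\Ric(\xi)=0$. At either end,
$h_E=\delta+O(r^{-2})$ in the coordinates $y=x\bm n$, so
$\Delta\xi^i=O(r^{-3-\nu})$. Subtracting the Newtonian potential of this
source leaves a harmonic function of sublinear growth. Hence $\xi^i$
tends to a constant. A constant vector field is a pure dipole, so that
constant is zero. Equation~\eqref{eq:subharm}, applied to $\xi$, now
gives $\xi=0$.
\end{enumerate}

Every multipole vanishes, so $v=0$, $u=0$ and $\lambda=0$.

\end{document}
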